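\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

\title{\textbf{Characterizations of projective spaces and quadrics at a single point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
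\maketitle

\section{Introduction}

This paper determines the varieties for which a tensor power of the tangent bundle contains a sufficiently positive line bundle, positivity being measured at one point. We start from the following theorem of Paris. It was first obtained in Picard number one by Araujo, Druel and Kov\'acs \cite{ADK}.

\begin{theo*}\cite[Th\'eor\`eme 1.1]{Par}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\geq1$. If $H^0(X,T_X^{\otimes p}\otimes L^{-p})\neq0$ for some $p\geq1$, then $(X,L)$ is $(\P^1,\O(2))$, $(\P^n,\O(1))$ or $(Q_n,\O(1))$, where $Q_n$ is the smooth quadric.
\end{theo*}

Druel and Paris \cite{DP} replaced $L^p$ by the determinant of an ample vector bundle of rank at least $p$. Ghosh \cite{Gho} and Ghosh--Kov\'acs \cite{GK} deduced versions for Schur functors, and H\"oring \cite{Hor} gave a partial extension to normal varieties. In these results, the shape of the line bundle $M\subset T_X^{\otimes p}$ forces it to have degree at least $p$ on every rational curve. We allow any ample $M$, and we require the inequality only for the curves through one point. New varieties then appear, and we find all of them.

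\begin{theo}\label{theo:1}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] There are an ample line bundle $M$, an integer $p\geq1$ and a point $x_0\in X$ such that
\[
H^0(X,T_X^{\otimes p}\otimes M^{-1})\neq0
\]
and $M\cdot C\geq p$ for every rational curve $C$ through $x_0$.
\item[(b)] The variety $X$ is one of the following:
\begin{enumerate}
\item the projective space $\P^n$ or the quadric $Q_n$;
\item the blow-up of $\P^n$ along a smooth hypersurface, of any degree, of a hyperplane;
\item the successive blow-up of $\P^n$ along the strict transforms of a flag of linear subspaces $\Lambda_1\subsetneq\dots\subsetneq\Lambda_m$ of codimension at least $2$, starting with $\Lambda_1$;
\item a del Pezzo surface.
\end{enumerate}
\end{itemize}
\end{theo}

The variety $X$ is not assumed to be Fano, and the list contains infinitely many non-Fano varieties in each dimension $n\geq2$. A weak condition on the other rational curves leaves only the first item.

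\begin{cor}\label{cor:1}
In the situation of Theorem \ref{theo:1}(a), assume that $M\cdot C>p/n$ for every rational curve $C\subset X$. Then $X\cong\P^n$ or $X\cong Q_n$. For $n\geq2$ the strict inequality cannot be weakened.
\end{cor}

Taking $M=L^p$, or the determinant of an ample bundle, we recover the characterizations of \cite{Par} and \cite{DP}.

The closest earlier work on a condition at one point concerns the case $M=-K_X$, $p=n$. For Picard number at least two, this case is due to Casagrande and Druel \cite[Theorem 1.4]{CD}. For Picard number one it is stated by Miyaoka \cite{Miy}, following the characterization of $\P^n$ in \cite{CMSB,Keb}. Dedieu and H\"oring \cite{DH} found a gap in \cite{Miy}, and proved the version in which all rational curves satisfy the inequality. We use their theorem, but neither \cite{Miy} nor \cite{CD}.

The proof of Theorem \ref{theo:1} goes as follows. Reduction to positive characteristic shows that $X$ is rationally connected. We then distinguish two cases, according to whether $X$ contains a quasi-line, that is, a rational curve with the normal bundle of a line in $\P^n$. If it does not, $X$ is a quadric (Theorem \ref{theo:4}). If it does, $X$ contains the complement of a subset of codimension at least two in $\P^n$ (Theorem \ref{theo:3}). The remaining divisors of $X$ are then identified one at a time, by an inequality for foliations on $\P^n$.

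The same analysis gives the optimal constant for characterizing projective space alone.

\begin{theo}\label{theo:2}
In the situation of Theorem \ref{theo:1}(a), assume that
\[
M\cdot C\geq\frac{2n}{2n-1}\,p
\]
for every rational curve $C$ through $x_0$. Then $X\cong\P^n$. For every $n\geq2$, this is false with any smaller constant.
\end{theo}

\textit{Organization of the text.} Section 2 contains lemmas on slopes, rational curves and valuations. Section 3 proves the two structure theorems just mentioned. In Section 4 we establish rational connectedness and prove the results stated above.

\textit{Conventions and notation.} We work over $\C$ and refer to \cite{Kol} for rational curves. Bundles on a rational curve are pulled back to its normalization. A rational curve $C$ is \emph{standard} if $T_X|_C\cong\O(2)\oplus\O(1)^{d}\oplus\O^{n-1-d}$; we then write $T_C^+$ for the ample part. It is a \emph{quasi-line} if $d=n-1$. A quasi-line is immersed, but need not be embedded. Rational curves through a very general point are free, and those through a very general pair of points are very free. A general deformation of a free curve avoids any given subset of codimension at least two.

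\section{Preliminary results}

From now on $X$ is smooth and projective of dimension $n\geq2$, since all three results are clear for curves. A real curve class $\alpha$ is \emph{movable} if it is nonnegative on effective divisors. Put $\mu_\alpha(\F)=c_1(\F)\cdot\alpha/\rk\F$, and let $\G_\alpha\subset T_X$ be the maximal destabilizing subsheaf. It is saturated and contains every subsheaf of maximal slope. We use the following known results.

\begin{itemize}
\item[(R1)] The maximal slope of $T_X^{\otimes p}$ is $p\,\mu_\alpha(\G_\alpha)$ \cite[Theorem 4.2]{GKP}.
\item[(R2)] If $\mu_\alpha(\G_\alpha)>0$, then $\G_\alpha$ is a foliation with algebraic leaves, and the closure of a general leaf is rationally connected \cite{CP}.
\item[(R3)] Let $C$ be a general member of a family of free rational curves of least degree for some ample divisor. If a nonzero subsheaf $\F\subset T_X$ is ample on $C$, then a dense open subset of $X$ is a projective bundle whose fibres contain the general deformations of $C$, and $\F$ is tangent to the fibres \cite[Proposition 2.7]{ADK}.
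\item[(R4)] A Fano manifold of dimension $n$ with $-K_X\cdot C\geq n$ for all rational curves is $\P^n$ or $Q_n$ \cite[Theorem 1.3]{DH}.
\end{itemize}

We call an ample $\Q$-divisor $A$ \emph{admissible} if $A\cdot C\geq1$ for every free rational curve $C$, and
\begin{equation}\label{eq:slope}
\mu_\alpha(\G_\alpha)\geq A\cdot\alpha\qquad\text{for every movable class }\alpha\neq0.
\end{equation}
In the situation of Theorem \ref{theo:1}(a), the divisor $A=M/p$ is admissible. Indeed (\ref{eq:slope}) follows from (R1), and any free curve specializes to a cycle of rational curves through $x_0$. Admissibility is all that we shall use.

Our first lemma concerns divisors on families of curves. Relations of this kind are well known, see \cite{dJS}. Let $\pi:U\to W$, $\ev:U\to X$ be a family of marked stable maps of genus zero with irreducible general fibre. The base $W$ is normal, irreducible and projective; we allow it to be a Deligne--Mumford stack with projective coarse space. Let $\sigma$ be a marked section contracted by $\ev$, and put $\psi=\sigma^*\omega_\pi$.

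Locally on $W$, a node $\nu$ of a fibre has an equation $uv=t$, where $u$ is a coordinate on the branch on the side of $\sigma$. Put $\Delta_\nu=\mathrm{div}(t)$. Let $\Theta_\nu$ be the Cartier divisor with equation $u$ near $\nu$, equation $t$ along the part of the fibre that $\nu$ \emph{cuts off} from $\sigma$, and equation $1$ elsewhere.

\begin{lem}\label{lem:1}
Let $N$ be a $\Q$-Cartier divisor on $U$ with $\sigma^*N\sim_\Q0$. Let $\delta$ be its degree on the fibres, and $\delta_\nu$ its degree on the part cut off by $\nu$. Then
\begin{equation}\label{eq:div}
N\sim_\Q\delta(\sigma+\pi^*\psi)-\sum_\nu\delta_\nu\Theta_\nu .
\end{equation}
If $\sigma'$ is another marked section with $\sigma'^*N\sim_\Q0$, then
\begin{equation}\label{eq:psi}
\delta\psi\sim_\Q\sum_{\nu\text{ cuts off }\sigma'}\delta_\nu\Delta_\nu .
\end{equation}
The class $\psi$ is nef. It is positive on any curve in $W$ over which the components meeting $\sigma$ sweep out a surface in $X$.
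\end{lem}

\begin{proof}
The two sides of (\ref{eq:div}) have the same degree on each component of each fibre. Their difference therefore comes from $W$, and it is trivial on $\sigma$. Restriction to $\sigma'$ gives (\ref{eq:psi}).

Now restrict the family to a smooth curve mapping to $W$, and let $S$ be the irreducible surface containing $\sigma$. If $\ev$ contracts the general fibre of $S$, then $\psi$ comes from a moduli space of stable curves, where it is nef. Otherwise the pull-back to $S$ of an ample divisor is nef, nonzero and orthogonal to $\sigma$. The Hodge index theorem gives $\deg\psi=-\sigma^2\geq0$, with strict inequality when $\ev(S)$ is a surface.
\end{proof}

We deduce the usual bend-and-break statement, in the form that we need.

\begin{lem}\label{lem:2}
Let $C$ be a general member of a maximal family of free curves, and let $a$ be the largest degree of a summand of $T_X|_C$. If $C$ is not standard, it degenerates, keeping $a$ very general points $x_1,\dots,x_a\in C$ fixed, to a stable map made of two nonconstant parts, one through $x_1$ and one through $x_2$.

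Consequently, if $A$ is admissible, a free curve of $A$-degree less than $2$ deforms to a standard curve. A connected cycle of rational curves of $A$-degree less than $2$ through a very general pair $x,y$ has only one component meeting $\{x,y\}$, and that component is a quasi-line.
\end{lem}

\begin{proof}
If $C$ is not standard, then $a\geq3$ or $h^0(T_X|_C(-2))\geq2$. In both cases its deformations fixing the $x_i$ sweep out at least a surface. Complete a one-parameter subfamily as a family of stable maps marked at $x_1,x_2$. Then $\deg\psi>0$, so by (\ref{eq:psi}) some node separates the two markings. Both sides are nonconstant by stability.

For the consequences, note that each component through a very general point has $A$-degree at least $1$, and that a very free curve of anticanonical degree $n+1$ is a quasi-line.
\end{proof}

For a standard curve $C$ and a nonzero saturated subsheaf $\F\subset T_X$, put
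\[
e_C(\F)=c_1(\F)\cdot C-\rk\F .
\]

\begin{lem}\label{lem:3}
Let $C$ be a standard curve, general in its family.
\begin{enumerate}
\item We have $e_C(\F)\leq1$. If $e_C(\F)\geq0$, then $C$ is tangent to $\F$ or $\F|_C$ is ample. If $e_C(\F)=1$ both hold, and if moreover $\F$ is a foliation, then $\F|_C=T_C^+$.
\item If $\F|_C$ is ample, then $\F$ annihilates every rational function that is constant on the general deformations of $C$.
\item If $\ell$ is a quasi-line, then $e_\ell(\F)\leq0$ for every foliation $\F\neq T_X$, and $A\cdot\ell\leq(n+1)/n$ for every admissible $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $\F|_C$ is a subbundle of $T_X|_C$. Its summands have degree at most $1$, except for one of degree $2$ when $C$ is tangent to $\F$. If $C$ is tangent to a foliation, its deformations fixing a general point stay in a leaf, so $T_C^+\subset\F|_C$. This proves 1. For 2, the differential of the function is a regular section of $\Omega^1_X|_C$, and so vanishes on ample subbundles. The first part of 3 follows from 1, and the second from (\ref{eq:slope}) and (R2).
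\end{proof}

The last lemma of this section is the key to the classification. For a subvariety $Z$, let $\ord_Z$ be the valuation obtained by blowing up its generic point. For a linear subspace $\Lambda\subset\P^n$ of codimension at least $2$, let $\F_\Lambda$ be the foliation of rank $\dim\Lambda+1$ given by projection from $\Lambda$.

\begin{lem}\label{lem:4}
Let $v=\ord_E$ be a divisorial valuation over a smooth variety, with discrepancy $k$ and with centre of codimension $c\geq2$.
\begin{enumerate}
\item If a function $h$ has multiplicity $m$ along the centre, then $v(h)\leq m(k+2-c)$.
\item Suppose that the variety is $\P^n$. Let $\F\subset T_{\P^n}$ be saturated of rank $0<r<n$, with $\det\F\cong\O(r-d)$. Let $\xi$ be an $r$-vector field generating $\det\F$ at the generic point of the centre, and let $b$ be the order of its lift along $E$. Then $b\leq dk$, unless $\F=\F_\Lambda$ and $v=\ord_\Lambda$ for some linear subspace $\Lambda$.
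\end{enumerate}
\end{lem}

\begin{proof}
At the generic point of the centre, take general smooth divisors $D_2,\dots,D_c$ through it. The restriction of $h$ to their intersection has order $m$. For $m>0$, the divisor $\frac1m\mathrm{div}(h)+\sum D_i$ is log canonical by inversion of adjunction. Hence $k+1\geq v(h)/m+c-1$, which is 1.

For 2, the sheaf $\F$ is defined by an $(n-r)$-form $\omega$ on $\C^{n+1}$ whose contraction with the Euler field is zero. Its coefficients are homogeneous of degree $d+1\geq1$, and generate the same ideal sheaf as those of $\xi$. Contracting $\xi$ with regular forms shows that $b\leq v(h)$ for each coefficient $h$. If some coefficient has multiplicity at most $d$ along the centre, we conclude by 1.

Otherwise the centre lies in the linear space $\Lambda$ of points where all nonzero coefficients have multiplicity $d+1$. The coefficients depend only on the equations $y_0,\dots,y_s$ of $\Lambda$. The Euler relation then shows that $\omega$ involves only $dy_0,\dots,dy_s$. So $\F$ is the inverse image of a distribution of rank $r'=s-(n-r)\geq0$ on $\P^s$. By the choice of $\Lambda$, at each point of $\P^s$ some coefficient has multiplicity at most $d$.

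Let $P$ be the blow-up of $\Lambda$, with exceptional divisor $D$, and put $w=v(D)\geq1$. The discrepancy of $v$ over $P$ is $k-sw$. If $H$ is the hyperplane class, the distribution induced on $P$ has first Chern class
\[
(n+1)H-sD-(d+1+n-r)(H-D)=(r-d)H+(d+1-r')D .
\]
Near the centre of $v$ on $P$, take coordinates $(u,x,y')$ with $D=\{u=0\}$ and with $y'$ coordinates on $\P^s$. Contracting a local generator of the determinant with a suitable form $\frac{du}{u}\wedge dx\wedge dy'_J$ gives $h/u$, where $h$ is a germ on $\P^s$ of multiplicity at most $d$. This logarithmic form has at most a simple pole along $E$, so
\[
b-(d+1-r')w-1\leq v(h)-w .
\]
If $h$ is not a unit, then $D+\mathrm{div}(h)/\mult h$ is log canonical, because $P$ and $D$ are smooth over $\P^s$. In all cases $v(h)\leq d(k-sw+1-w)$. Altogether,
\[
b\leq1-r'w+d(k+1-sw)\leq dk+1-r' .
\]
This settles the case $r'\geq1$.

If $r'=0$, then $\F=\F_\Lambda$, $d=0$ and $b\leq1$. Equality means that the restriction of $\frac{du}{u}\wedge dx$ to the foliation has a pole along $E$. This is impossible if $E$ is invariant, so $E$ dominates $\P^s$. Then $E$ is a log canonical place of the generic fibre of $(P,D)\to\P^s$, which is a projective space with a hyperplane. Hence $E=D$.
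\end{proof}

\section{Two structure theorems}

In this section $A$ is an admissible divisor on $X$, and ``degree'' means $A$-degree unless we say otherwise.

\begin{theo}\label{theo:3}
Suppose that $X$ contains a quasi-line. Then there is a birational map $\varphi:\P^n\dashrightarrow X$ which is an open immersion outside its indeterminacy locus. If $n=2$, then $\varphi^{-1}$ is a morphism. If $n\geq3$, general lines are sent to quasi-lines of least degree.
\end{theo}

The second step below adapts an argument of Cho, Miyaoka and Shepherd-Barron \cite{CMSB,Keb}. Their curves do not degenerate through a general point, whereas ours do. The first step deals with this by fixing three points; a related three-point bend-and-break appears in \cite{KK}.

\begin{proof}
Suppose first that $n=2$. Contract $(-1)$-curves of degree less than $1/2$ for as long as possible, pushing $A$ forward. We obtain $\varepsilon:X\to X_1$ with $A_1=\varepsilon_*A$ ample and $K_X+2A\geq\varepsilon^*(K_{X_1}+2A_1)$. The fibres of a ruling of $X_1$ have degree at least $1$. So by the cone theorem either $X_1=\P^2$ or $K_{X_1}+2A_1$ is nef.

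A quasi-line $\ell$ is nef and big, and $(K_X+2A)\cdot\ell\leq0$ by Lemma \ref{lem:3}. In the nef case, the Hodge index theorem thus gives $K_{X_1}+2A_1\equiv0$, and $X_1$ is del Pezzo. Since $\P^1\times\P^1$ has no quasi-line and its blow-ups dominate $\P^2$, there is a birational morphism $X\to\P^2$.

Now let $n\geq3$. Let $\HH$ be an irreducible component of the space of quasi-lines of least degree $q$. We have $q\leq(n+1)/n$, so $2q<3$. The universal curve $\U\to\HH$ is smooth over $X$. Its tangent map $\tau$ to the bundle of tangent directions of $X$ is \'etale, because the normal bundles are $\O(1)^{n-1}$.

For a very general $x\in X$, take a component $W^\circ$ of the fibre $\U_x$. Resolve its closure in the stack of one-pointed stable maps, so as to get a smooth $W\supset W^\circ$ on which $\tau:W\to\P^{n-1}$ is a morphism. Let $\pi:U\to W$, $\ev$ and $\sigma$ be the corresponding family. As $q<2$, exactly one nonconstant component of each fibre passes through $x$, and by stability it carries $\sigma$. By (\ref{eq:div}),
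\begin{equation}\label{eq:A}
\ev^*A\sim_\Q q(\sigma+\pi^*\psi)-\Theta,\qquad
\omega_\pi\sim_\Q-2\sigma-\pi^*\psi+\sum_\nu\Theta_\nu,
\end{equation}
where $\Theta$ is effective, with support the union of the unmarked components. The map $\ev$ is \'etale on $\pi^{-1}(W^\circ)\setminus\sigma$.

\step{First step: a general $\ell\in\HH$ does not meet $\ev(\Supp\Theta)$.}

Every component of $U\times_X\ell$ has dimension at least one. Since $\U\to X$ is smooth and $\ell$ is general, only finitely many points of $U\times_X\ell$ lie over $W\setminus W^\circ$. So each component $B$ is a curve whose general point lies over $W^\circ$, and $B$ dominates $\ell$. Suppose that some $B$ meets $\Theta$.

Choose very general points $y,z\in\ell$. For $b\in B$, glue the corresponding fibre of $\pi$ to $\ell$ and stabilize. This gives a stable map of degree $2q$ marked at $x,y,z$. For general $b$ it is a union of two quasi-lines, and the pull-back of $T_X$, twisted down by the three markings, has $h^1=0$ and $h^0=2$. Hence $B$ maps to a two-dimensional component of the space of such marked maps, with irreducible general member. Let $V$ be the normalization of this component, and let $\psi_V$ be the class $\psi$ for the marking $\sigma_x$.

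Let $a_\nu$ be the degree of the part that a node $\nu$ cuts off from $\sigma_x$. Apply (\ref{eq:psi}) with $\sigma'=\sigma_y$, first to $N=\sigma_z$ and then to $N=\ev^*A-q\sigma_z$. Indexing nodes by the way they separate the markings, we get
\[
\psi_V\sim_\Q\sum_{x|yz}\Delta_\nu,\qquad q\psi_V\sim_\Q D+D',
\]
where
\[
D=\sum_{x|yz}(a_\nu-q)\Delta_\nu,\qquad D'=\sum_{xz|y}a_\nu\Delta_\nu .
\]
The first sum contains the image of $B$, on which $\psi_V$ is positive. So the nef class $\psi_V$ is big. By Lemma \ref{lem:2} and the choice of $q$, the divisor $D$ is effective. It is nonzero at a point where $B$ meets $\Theta$. The divisor $D'$ is effective, and is nonzero at a point of $B$ over $z$.

We claim that $D\cap D'=\emptyset$. At a common point, the curve would have a part containing only $\sigma_x$, of degree less than $q$, and a disjoint part containing only $\sigma_y$. Both are nonconstant by stability. The complement of the second part joins $x$ to $z$, and has degree at most $2q-1<2$. By Lemma \ref{lem:2}, its only nonconstant component through $x$ is a quasi-line. That component lies in the first part and has degree at least $q$, which is absurd.

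Thus $D^2=q\psi_V\cdot D$ and $D'^2=q\psi_V\cdot D'$ are nonnegative, and one of them is positive. As $D\cdot D'=0$, this contradicts the Hodge index theorem.

\step{Second step: $\tau:W\to\P^{n-1}$ is birational.}

Let $(x,\ell)$ be very general. Let $B$ be the normalization of a component of $U\times_X\ell$, of degree $m$ over $\ell$. It misses $\sigma$ and $\Theta$, so (\ref{eq:A}) gives $\pi^*\psi\cdot B=m$ and $\deg T_\pi|_B=m$. The differential of $\ev$ maps $T_\pi|_B$ to the pull-back of $N_\ell=\O(1)^{n-1}$, which is a sum of copies of one line bundle of degree $m$. When nonzero, this map therefore has a constant direction in $\P^{n-2}$, the space of subbundles $\O(1)\subset N_\ell$.

Fix $\ell$ very general. Let $\Sigma$ be the connected component of $\ell\times_X\U$ containing the diagonal. It is smooth of dimension $n$, and parametrizes pairs $(w,\ell')$ of a point $w\in\ell$ and a quasi-line marked at $w$. Its general fibre $\Sigma_w$ is irreducible, since the diagonal is a section.

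For $a\in\P^{n-2}$, let $\Sigma_a\subset\Sigma$ be the locus where the tangent of $\ell'$ maps into the subbundle $a\subset N_\ell$. This is a surface, smooth over $\ell$. For general $(w,a)$, its fibre over $w$ is the preimage of a general line under $\tau:\Sigma_w\to\P^{n-1}$. That fibre is irreducible by Bertini's theorem, so $\Sigma_a$ is irreducible.

The universal curve over $\Sigma$ has dimension $n+1$ and dominates $X$. The components of its very general fibres over $X$ are open subsets of curves $B$, along which $a$ is constant. It follows that, for general $a$, the curves of $\Sigma_a$ sweep out only an irreducible surface $S_a$. These surfaces cover a dense subset of $X$.

Suppose that $\tau$ has degree at least two on $\Sigma_w$. Then for general $w$ there is $\ell_w\neq\ell$ in $\Sigma_w$ with the same tangent at $w$ as $\ell$. These infinitely many curves lie in every $S_a$. So $S_a$ does not depend on $a$, which contradicts $n\geq3$.

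\step{Third step: $\psi=\tau^*\O(1)$.}

The derivative of $\ev$ along $\sigma$ gives $n$ sections of $\psi$ which define $\tau$. Hence $\psi=\tau^*\O(1)+\Phi$, where $\Phi$ is an effective divisor whose support is the set of maps ramified at the marking.

Take $(w,\ell')\in\Sigma$ and $x\in\ell'$ very general. Choose $W$ containing $(\ell',x)$, and $B$ through $(\ell',w)$. The surface $S_a$ containing the curves of $B$ is smooth at $x$, so $\tau(\pi(B))$ is the line of directions in $T_xS_a$.

This line is general. Indeed, $T_xS_a$ is spanned by $T_x\ell'$ and by the value at $x$ of the section of $N_{\ell'}$ that vanishes at $w$ with derivative in the direction $T_w\ell$. Since $N_{\ell'}(-w)$ is trivial, this value has a general direction when $\ell$ varies through $w$. Thus $\pi(B)$ is the preimage of a general line.

After forgetting the marking, the members of $\pi(B)$ lie in the closure of the family parametrized by $\Sigma$. That family consists of immersions, and its boundary has dimension at most $n-1$. So the ramification points of nonconstant components of members of the closure do not dominate $X$, and they avoid $x$. Hence $\Phi$ misses $\pi(B)$, and is $\tau$-exceptional. It is also $\tau$-nef, because $\psi$ is nef. By the negativity lemma, $\Phi=0$.

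\step{Fourth step: construction of $\varphi$.}

Put $\Xi=\sigma+\pi^*\psi$. There is an exact sequence $0\to\psi\to\pi_*\O(\Xi)\to\O_W\to0$. Moreover $H^1(W,\psi)=H^1(\P^{n-1},\O(1))=0$, since the coarse space of $W$ has rational singularities. So $\Xi$ has $n+1$ sections without common zero. They define a birational morphism $\lambda:U\to\P^n$. It contracts $\sigma$ to a point $o$, maps the marked components isomorphically to the lines through $o$, and contracts the other components.

Let $\varphi=\ev\circ\lambda^{-1}$. By (\ref{eq:A}), the indeterminacy locus $I$ of $\varphi$ satisfies $\lambda^{-1}(I)=\Supp\Theta$, and $\varphi^*A$ has degree $q$. In particular $o\notin I$. Since $\Phi=0$, the map $\varphi$ is unramified at $o$. It is therefore \'etale along the whole of a general line through $o$. This line meets every divisor, so $\varphi$ is \'etale on $\P^n\setminus I$.

Let $Z=\ev(\Supp\Theta)$ and $P^\circ=\P^n\setminus(I\cup\varphi^{-1}(Z))$. Then $\lambda^{-1}(P^\circ)=\ev^{-1}(X\setminus Z)$, so $P^\circ\to X\setminus Z$ is proper and \'etale. By the first step, $P^\circ$ contains a complete curve. Its complement thus has codimension at least two, and $P^\circ$ is simply connected. The covering is therefore Galois, and its group acts linearly on $\P^n$.

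Suppose that this group has an element $\gamma$ of order $r\geq2$. Write $\gamma=\mathrm{diag}(\zeta^{a_0},\dots,\zeta^{a_n})$ with $\zeta=e^{2\pi i/r}$. Some two consecutive eigenvalues are separated by an angle of at least $2\pi/(n+1)$. After rescaling, we may thus assume that $\min a_i=0$ and $a:=\max a_i\leq rn/(n+1)$.

For very general $c_i$, the map $c(t)=(c_0t^{a_0}:\dots:c_nt^{a_n})$ has degree $a$ and satisfies $c(\zeta t)=\gamma c(t)$. So $\varphi\circ c$ factors through $t\mapsto t^r$. The fixed point $c(0)$ lies in $I$, since $\varphi$ is \'etale elsewhere. The image of $\varphi\circ c$ is then a free curve of degree less than $qa/r\leq1$. This is impossible, so $\varphi$ is birational.
\end{proof}

\begin{theo}\label{theo:4}
Suppose that $X$ is rationally connected and contains no quasi-line. Then $X\cong Q_n$.
\end{theo}

The curves of degree two used in the third step go back to \cite{KK,Miy}. The count in the fourth step is in the spirit of \cite{JLR,FJLR}.

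\begin{proof}
We say that a rational function is \emph{constant along} a free curve if it is constant on its general deformations. If $f$ is the class of the pencil of level sets, this means that $f$ has degree zero on the curve.

\step{First step: no nonconstant rational function $h$ is constant along all standard curves.}

Since $X$ is rationally connected, there are free curves with $f\cdot C>0$. Take one of least degree, general in its family, and suppose that it is not standard. Degenerate it as in Lemma \ref{lem:2}, with the values $h(x_1),\dots,h(x_a)$ distinct. A component through $x_i$ is free and of smaller degree, so $f$ has degree zero on it, and $h$ is constant on it. This gives $a$ distinct free components. There is at least one more component, because $f\cdot C>0$. Hence $A\cdot C>a\geq\mu_C(\G_C)$, contradicting (\ref{eq:slope}).

\step{Second step: there is a very free curve of degree $2$ and anticanonical degree $2n$.}

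The classes of standard curves span a finite-dimensional space. So we can choose a minimal collection $C_1,\dots,C_k$ of standard curves such that no nonconstant function is constant along all of them. Put $\alpha=\sum C_i$, $\G=\G_\alpha$ and $e_i=e_{C_i}$. By (\ref{eq:slope}),
\begin{equation}\label{eq:sum}
\sum_ie_i(\G)\geq\rk\G\cdot\sum_i(A\cdot C_i-1)\geq0 .
\end{equation}
We show that $\G=T_X$. Suppose not. By (R2), some $C_i$ is not tangent to $\G$. By minimality and Lemma \ref{lem:3}(2), if $\G$ is ample on one of the curves, then no other one is tangent to $\G$. There are two cases.

If all $e_i(\G)\leq0$, then they all vanish and all $A\cdot C_i=1$. The sheaf $\G$ is ample on a curve not tangent to it. Hence no curve is tangent to $\G$, and $\G$ is ample on all of them. Put $\F=\G$.

If $e_1(\G)=1$, then $C_1$ is tangent to $\G$ and $\G|_{C_1}$ is ample. The other curves have neither property, so $e_i(\G)\leq-1$ for $i\neq1$. By (\ref{eq:sum}) we get $k=2$, $A\cdot C_1=A\cdot C_2=1$ and $\mu_\alpha(\G)=2$. Put $\F=\G_{2C_1+3C_2}$. Then $2e_1(\F)+3e_2(\F)\geq0$, which forces $e_2(\F)\geq0$ and $e_1(\F)+e_2(\F)\geq0$. Hence $\mu_\alpha(\F)\geq2$ and $\F\subset\G$. So $C_2$ is not tangent to $\F$, and $\F|_{C_2}$ is ample.

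In both cases (R3) gives, for each $i$, a projective bundle contracting $C_i$ whose fibres contain the leaves of $\F$. These leaves are algebraic, so the fibres through a general point share a complete curve. The $C_i$ are then numerically proportional, and every rational function on the base of the first bundle is constant along all of them. That base is therefore a point and $X=\P^n$, which is excluded.

Thus $\G=T_X$. There is no quasi-line, so $e_i(T_X)\leq0$. Now (\ref{eq:sum}) gives $-K_X\cdot C_i=n$ and $A\cdot C_i=1$ for all $i$. Consider the hyperplanes $T^+_{C,x}$, for $C$ a standard deformation of some $C_i$ through a general point $x$. If they all coincided, they would define a subsheaf with all $e_i=1$, which would destabilize $T_X$. So there are two such curves $C,C'$ with $T^+_{C,x}+T^+_{C',x}=T_xX$. Glue them at $x$. The pull-back of $T_X$, twisted down by one point on each curve, has no $H^1$. A general smoothing is the required curve.

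\step{Third step: $-K_X\equiv nA$.}

The deformations of this curve through a very general pair $x,y$ give a family $\pi:U\to W$ of dimension $\dim W=n-1$, with markings $\sigma,\sigma'$. By Lemma \ref{lem:2}, a reducible fibre consists of two curves of degree $1$, one through $x$ and one through $y$. Each deforms to a standard curve, so has anticanonical degree at most $n$, and hence exactly $n$. By (\ref{eq:div}),
\[
\ev^*(K_X+nA)\sim_\Q0,\qquad\ev^*A\sim_\Q\sigma+\sigma'+\pi^*\psi .
\]
If $\ev$ were not surjective, a general point of $U$ would lie on a curve contracted to a point other than $x,y$. The class $\psi$ would vanish on its image in $W$, contrary to Lemma \ref{lem:1}. So $\ev$ is surjective, and the claim follows.

\step{Fourth step: $n$ divides the anticanonical degree of every rational curve.}

In this step all degrees are anticanonical. Suppose that some free map $\P^1\to X$ has degree $e$ not divisible by $n$, and take $e$ minimal. It lies in a component of $\Hom(\P^1,X)$ of dimension $e+n$. Put $j=\lceil e/n\rceil$, and fix distinct points $z_1,\dots,z_j\in\P^1$. Using a pluri-anticanonical embedding, view maps as points of the projective space $\mathbf P$ of tuples of binary forms. Let $\mathcal M\subset\mathbf P\times X^j$ be the closure of the set of points $(g,g(z_1),\dots,g(z_j))$, for $g$ in our component.

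The fibres of $\mathcal M\to X^j$ have dimension at least $e+n-jn>0$. On each fibre, the vanishing of the tuple at $z_1$ is one linear condition. So the locus where this happens has a component $\Delta$ of dimension $e+n-1$ with the same image in $X^j$ as $\mathcal M$.

A very general point of $\Delta$ consists of a map $g_0$ of degree $e_0$, a divisor of common zeros, and points $x_1,\dots,x_j$, each very general in $X$. Realize it as a limit of maps. Each common zero $z$ then gives a connected cycle $R_z$ of rational curves through $g_0(z)$, of degree $m_z\geq1$, and $e=e_0+\sum m_z$. Let $J$ be the set of $i$ such that $z_i$ is a common zero, so that $1\in J$. For $i\in J$ we have $x_i\in R_{z_i}$, hence $m_{z_i}\geq n$. For $i\notin J$ we have $g_0(z_i)=x_i$. Since $jn>e$, some $i$ lies outside $J$. So $g_0$ is free or constant, and depends on at most $e_0+n$ parameters.

Given $g_0$ and $i\in J$, the point $x_i$ depends on at most $m_{z_i}-1$ parameters. This is clear if $m_{z_i}>n$. If $m_{z_i}=n$, then $R_{z_i}$ is a free curve of degree $n$ through $g_0(z_i)$, and such curves form a family of dimension $n-2$. If there are $b$ other common zeros, we obtain
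\[
e+n-1=\dim\Delta\leq e_0+n+\sum_{i\in J}(m_{z_i}-1)+b\leq e+n-|J| .
\]
So $J=\{1\}$ and all the estimates are equalities. In particular $g_0$ is very general, and the other zeros $z$ are very general points with $m_z=1$. But $R_z$ then passes through a very general point of $X$, so $m_z\geq n$. Hence $b=0$.

Equality also gives $m_{z_1}\leq n+1$. If $m_{z_1}=n+1$, the pair $(g_0(z_1),x_1)$ is very general, and $R_{z_1}$ contains a quasi-line by Lemma \ref{lem:2}. So $m_{z_1}=n$ and $e_0=e-n$, contradicting the minimality of $e$.

Finally, let $\Gamma$ be any rational curve. Attach sufficiently many very free teeth to it, each through a very general point. Some subcomb with at least one tooth is smoothable \cite[II.7.9]{Kol}. Non-free curves of bounded degree lie in a proper closed subset, which contains none of the teeth. So the general smoothing is free, and $n$ divides $-K_X\cdot\Gamma$.

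\medskip
The Fano manifold $X$ now satisfies the hypothesis of (R4). It is not $\P^n$, so it is $Q_n$.
\end{proof}

\section{Proof of the results}

It remains to prove rational connectedness, and to identify the modifications of $\P^n$ that occur in Theorem \ref{theo:3}.

\subsection{Rational connectedness}

The argument combines Mori's reduction to positive characteristic with an observation of Jovinelly, Lehmann and Riedl \cite{JLR}: a family of dimension $l$ fixing $l$ points breaks off $l$ rational curves.

\begin{prop}\label{prop:1}
If $X$ carries an admissible divisor $A$, then $X$ is rationally connected.
\end{prop}

\begin{proof}
Let $X\dashrightarrow Y$ be the maximal rationally connected fibration. It restricts to a proper morphism $X^\circ\to Y^\circ$ of dense open subsets. Suppose that $\dim Y>0$, and let $f$ be the pull-back to $X$ of a very ample class on $Y$. Let $t>0$ be the largest number such that $A-tf$ is pseudoeffective. Choose a movable class $\alpha$ with $f\cdot\alpha=1$ and $A\cdot\alpha=t$. Then $\G=\G_\alpha$, of rank $r$, satisfies $c_1(\G)\cdot\alpha\geq rt$. By (R2), its leaves are algebraic and lie in the fibres over $Y$.

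Choose rational numbers $0<\epsilon<t'<t$ with $A-\epsilon f$ ample and $t-t'<r\epsilon$. We shall prove that
\begin{equation}\label{eq:psef}
-c_1(\G)+r(A-\epsilon f)+(A-t'f)
\end{equation}
is pseudoeffective. This is a contradiction, since its degree on $\alpha$ is at most $t-t'-r\epsilon<0$.

By weak semistable reduction \cite{AK}, the family of leaves becomes flat with reduced fibres over a smooth base $Z$, after an alteration of the base and a modification. Resolving the total space, we get a generically finite morphism $\rho:X'\to X$ and a morphism $g:X'\to Z$ of smooth projective varieties. We may assume that $Z\to Y$ is a morphism.

At the generic point of a divisor not contracted by $\rho$, the map $g$ is smooth, and $\rho$ can ramify only if the divisor is vertical over $Z$. So $T_{X'/Z}=\rho^*\G$ at such a point. Let $f'$ be the pull-back to $X'$ of the very ample class, and put
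\[
N_1=\rho^*A-\epsilon f',\qquad N_2=\rho^*A-t'f',\qquad N=K_{X'/Z}+rN_1+N_2 .
\]
Then $\rho_*N$ is a positive multiple of (\ref{eq:psef}). By \cite{BDPP}, it suffices to show that $N\cdot\gamma\geq0$ for a general member $\gamma:\Gamma\to X'$ of any covering family of curves.

The divisor $\rho^*f-f'$ is effective and lies over $Y\setminus Y^\circ$. Hence $N_1$ is nonnegative on curves whose image meets $Y^\circ$. Since $A-t'f$ is big, there is a dense open set $V\subset X^\circ$ such that $N_2$ is nonnegative on curves whose image meets $V$. Shrinking $V$, we may assume that it meets no rational curve of $A$-degree less than $1$, and that $\rho$ is finite and $g$ smooth over it. These properties persist after reduction to a general positive characteristic. Work there, and replace $\gamma$ by its composite with a power of Frobenius. The genus $g_\Gamma$ is unchanged.

Put $k=\lfloor N_1\cdot\gamma\rfloor+1$ and $l=\lfloor N_2\cdot\gamma\rfloor+1$, so that $1\leq l\leq k$. Choose $k$ points $z_i\in\Gamma$ with $x_i=\rho\gamma(z_i)\in V$. The graph of $\gamma$ in $\Gamma\times_ZX'$ meets the smooth locus. Its conormal sheaf is the cokernel of the injection $\gamma^*g^*\Omega^1_Z\to\gamma^*\Omega^1_{X'}$. By \cite[I.2.14, I.2.15]{Kol}, the deformations of $\gamma$ over $Z$ have dimension at least $-K_{X'/Z}\cdot\gamma+r(1-g_\Gamma)$.

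Embed $X$ in a projective space. Fix the images of the $z_i$, and the line bundle $(\rho\gamma)^*\O(1)$. The remaining deformations have dimension at least
\[
\delta=-K_{X'/Z}\cdot\gamma+r(1-g_\Gamma)-rk-g_\Gamma .
\]
They map with finite fibres to the projective space of tuples of sections of this line bundle. On the closure of the image, the vanishing of the tuple at $z_i$ is one linear condition.

Suppose that $\delta\geq l$. Then there is a degeneration with base points at $z_1,\dots,z_l$. Let $\gamma_0:\Gamma\to X'$ be the limit map. It is a map over $Z$, so $f'\cdot\gamma_0=f'\cdot\gamma$. Each base point $z_i$ breaks off a rational curve through $x_i$, of $A$-degree at least $1$. Hence $N_2\cdot\gamma_0\leq N_2\cdot\gamma-l<0$, and $\rho\gamma_0$ misses $V$. But then all $k$ points are base points, and $N_1\cdot\gamma_0\leq N_1\cdot\gamma-k<0$. This is impossible.

So $\delta<l$, which gives $N\cdot\gamma\geq-(r+1)g_\Gamma$. This holds for every power of Frobenius, so the original curve satisfies $N\cdot\gamma\geq0$.
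\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}

\begin{proof}[Proof that (a) implies (b)]
Let $A$ be admissible. By Proposition \ref{prop:1} and Theorem \ref{theo:4}, we may assume that $X$ contains a quasi-line. Let $\varphi:\P^n\dashrightarrow X$ be given by Theorem \ref{theo:3}, with indeterminacy locus $I$. Let $\ell$ and $H$ be the transforms of a general line and a general hyperplane. Let $E_1,\dots,E_m$ be the prime divisors of $X$ that are exceptional over $\P^n$, with valuations $v_i$, centres $Z_i\subset I$ and discrepancies $k_i$. The classes $H,E_1,\dots,E_m$ form a basis of the N\'eron--Severi group. Write
\[
-K_X=(n+1)H-\sum k_iE_i,\qquad A=(1+\eta)H-\sum\theta_iE_i .
\]
By Lemma \ref{lem:3}, $\eta\leq1/n$.

We shall use the fact that an isomorphism in codimension one between normal projective varieties is an isomorphism if it matches two ample divisors. In particular $X=\P^n$ if $m=0$, so assume $m\geq1$.

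Let $tA$ be very ample, and let $\fa$ be the base ideal of the transform of $|tA|$ on $\P^n$. Its zero set is $I$, and $v_i(\fa)=t\theta_i>0$. The line joining any point $z$ to a very general point gives a free curve of degree at most $1+\eta-\frac1t\mult_z\fa$. Hence
\begin{equation}\label{eq:mult}
\mult_z\fa\leq t\eta\qquad\text{for all }z\in\P^n ,
\end{equation}
and in particular $\eta>0$.

\step{First step: $v_i=\ord_{Z_i}$, and if $Z_i$ is not linear, then it has codimension two and $\theta_i=\eta$.}

Suppose that $v_i$ is not of the form $\ord_\Lambda$ with $\Lambda$ linear. Define a class $\alpha$ by
\[
H\cdot\alpha=1,\qquad E_i\cdot\alpha=1/k_i,\qquad E_j\cdot\alpha=0\quad(j\neq i).
\]
By Lemma \ref{lem:4}(1), it is nonnegative on the strict transform of every hypersurface, so it is movable. We have $\mu_\alpha(T_X)=1$. By Lemma \ref{lem:4}(2), every proper saturated subsheaf has slope $(r-d+b/k_i)/r\leq1$. So (\ref{eq:slope}) gives $\theta_i\geq\eta k_i$. Comparing with (\ref{eq:mult}) and Lemma \ref{lem:4}(1), we find that $Z=Z_i$ has codimension two and $\mult_Z\fa=t\eta$.

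We check that $\ord_Z$ is one of the $v_j$. For $n=2$ this holds because $\varphi^{-1}$ is a morphism. Let $n\geq3$. The general lines meeting $Z$ give a $(2n-3)$-dimensional family of free curves of degree $1$. They deform to standard curves, and these are not quasi-lines since $1<A\cdot\ell$. So their anticanonical degree is $n$, and they are general in their family. They therefore avoid the indeterminacy locus of $\varphi^{-1}$, and meet a divisor $E_j$ with $k_j=1$ over a general point of $Z$. Then $v_j=\ord_Z$.

On the blow-up of the generic point of $Z$, write $\fa=\O(-t\eta E_j)\cdot\fa'$. A general fibre of $E_j\to Z$ maps to a curve of $X$, which has positive degree. So $\fa'$ has multiplicity less than $t\eta$ at each point of this fibre. If $v_i\neq v_j$, put $w=v_i(E_j)$. Lemma \ref{lem:4}(1) gives
\[
t\theta_i=t\eta w+v_i(\fa')<t\eta w+t\eta(k_i-w)=t\eta k_i ,
\]
a contradiction. This completes the first step.

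\medskip
Let $C_i$ be the transform of a general line meeting $Z_i$. Near $C_i$, the variety $X$ is the blow-up of $Z_i$. So $C_i$ is standard, and
\[
E_j\cdot C_i=\delta_{ij},\qquad-K_X\cdot C_i=n+1-k_i\leq n,\qquad A\cdot C_i=1+\eta-\theta_i .
\]
If $Z_i$ is linear, then $T^+_{C_i}=\F_{Z_i}|_{C_i}$. If $Z_i$ is not linear, no nonzero subsheaf of $T_X$ is ample on $C_i$. Indeed $A\cdot C_i=1$, so by (R3) the curve $C_i$ would otherwise be a line in a fibre of a $\P^{n-1}$-bundle. The fibre through a general point $x$ would be the transform of the cone over $Z_i$ with vertex $x$, which is singular at $x$. By Lemma \ref{lem:3}, for a foliation $\F$ we conclude that
\begin{equation}\label{eq:one}
e_{C_i}(\F)=1\quad\Longrightarrow\quad Z_i\text{ is linear and }\F=\F_{Z_i}.
\end{equation}

\step{Second step: relative position of the centres.}

Suppose that two distinct centres $Z_i,Z_j$ are not nested linear subspaces. We claim that $e_{C_i}(\F)+e_{C_j}(\F)\leq0$ for every foliation $\F\neq T_X$. By (\ref{eq:one}) and symmetry, it is enough to treat $\F=\F_{Z_i}$. If $C_j$ were tangent to $\F$, we would have $Z_j\subsetneq Z_i$, so $Z_j$ would be linear. If $\F$ were ample on $C_j$, then $Z_j$ would be linear and would contain $Z_i$. So $e_{C_j}(\F)\leq-1$, as claimed.

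For $s>0$, put $\alpha=C_i+C_j+s\ell$. Every proper foliation has slope at most $2+s<A\cdot\alpha$. Hence $\G_\alpha=T_X$. Letting $s$ tend to $0$ in (\ref{eq:slope}), we obtain
\begin{equation}\label{eq:pair}
k_i=k_j=1,\qquad\theta_i=\theta_j=\eta .
\end{equation}

Let $n\geq3$. The curves $C_i$ and $C_j$ have degree $1$, so they do not degenerate through a very general point $x$. Their deformations through $x$ sweep out two divisors. By (\ref{eq:div}), all curves in the first are numerically proportional to $C_i$, and all curves in the second to $C_j$. The two divisors meet at $x$, hence along a curve. This is absurd, as $C_i$ and $C_j$ are not proportional. So either the centres form a flag of linear subspaces, or $m=1$ and $Z_1$ is not linear.

Let $n=2$. By the first step, $X$ is the blow-up of $m$ distinct points. If they are collinear, we are in case 2. Otherwise, by (\ref{eq:pair}), a general conic through three non-collinear centres is a quasi-line of degree $2(1+\eta)-3\eta=2-\eta$. By Lemma \ref{lem:3} this is at most $3/2$, so $\eta=1/2$. Then $2A=-K_X$, and $X$ is del Pezzo.

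\step{Third step: identification of $X$ for $n\geq3$.}

Suppose that $m=1$ and that $Z_1$ has degree $d\geq2$. A secant line of $Z_1$ through a very general point would have degree at most $1-\eta$. So the secant variety has dimension at most $\dim Z_1+1$, which forces it to be a hyperplane. A general line in this hyperplane shows that $1+\eta-d\eta>0$. Therefore $(1+\eta)H-\eta E_1$ is ample on the blow-up of $Z_1$.

If $Z_1$ has local equations $w=h=0$, with $w$ linear, this blow-up has one smooth chart and one chart $\{h=uw\}$. It is normal, with irreducible exceptional divisor, and so it is isomorphic to $X$. The second chart is smooth only if $Z_1$ is smooth. This is case 2.

Suppose now that $Z_1\subsetneq\dots\subsetneq Z_m$ is a flag. For $i<m$, take a general fibre of the exceptional divisor of the blow-up of $Z_i$. In it, take a line joining a general point to a point of the strict transform of $Z_{i+1}$. This line maps to a curve in $X$ of degree at most $\theta_i-\theta_{i+1}$. Hence $\eta\geq\theta_1>\dots>\theta_m>\theta_{m+1}:=0$.

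The successive blow-up of the flag is the closure of the graph of the projections from the $Z_i$. These projections are given by the classes $f_i=H-E_1-\dots-E_i$. On this variety, the transform of $A$ is
\[
(1+\eta-\theta_1)H+\sum_i(\theta_i-\theta_{i+1})f_i ,
\]
which is ample. This is case 3.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Take $x_0$ very general. In cases 1 and 4, take $M=-K_X$ and $p=n$. In the other two cases we construct an ample $\Q$-divisor $A$ with $A-H$ effective, and an inclusion $\O(pA)\subset T_X^{\otimes p}$. Then $A\cdot C\geq H\cdot C\geq1$ for all curves through $x_0$, and $M=pA$ works.

In case 2, let $\Pi=H-E$ be the strict transform of the hyperplane. For small rational $\epsilon>0$, the divisor $A=H+\epsilon\Pi$ is ample, and $-K_X-nA=(1-n\epsilon)\Pi$ is effective. We conclude with the inclusion $\det T_X\subset T_X^{\otimes n}$.

In case 3, put $\F_i=\F_{\Lambda_i}$ for $i\leq m$, and $\F_{m+1}=T_X$, $C_{m+1}=\ell$. Let $r_i=\rk\F_i$. Then $\mu_{C_i}(\F_j)=1$ for $j<i$, and $\mu_{C_i}(\F_i)=1+1/r_i$. Choose rational weights $w_1\gg\dots\gg w_{m+1}>0$ with sum $1$. The divisor
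\[
N=\sum_j\frac{w_j}{r_j}\,c_1(\F_j)
\]
then satisfies $N\cdot C_i>1$ for all $i$. The divisor $A=H+\epsilon\sum f_i$ is ample, and for small $\epsilon>0$ we have $(N-A)\cdot C_i>0$ for all $i$. The basis dual to the $C_i$ consists of the effective classes $E_1,\dots,E_m,f_m$, so $N-A$ is effective. Since $\det\F_j\subset T_X^{\otimes r_j}$, we get $\O(pA)\subset\O(pN)\subset T_X^{\otimes p}$ for sufficiently divisible $p$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:1} and Theorem \ref{theo:2}}

We keep the notation of the previous subsection, with $A=M/p$.

\begin{proof}[Proof of Corollary \ref{cor:1}]
If $X$ is neither $\P^n$ nor $Q_n$, then $m\geq1$. A general line in a general fibre of $E_1$ over $Z_1$ gives a rational curve of $A$-degree at most $\theta_1\leq\eta\leq1/n$, contrary to the hypothesis.

For optimality, take the blow-up of $\P^n$ along a linear subspace of codimension two, with $M=-K_X=nH+(H-E)$ and $p=n$. Condition (a) holds, and $M\cdot C\geq1=p/n$ for every curve $C$.
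\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:2}]
Every free curve has $A$-degree at least $2n/(2n-1)>1$. The proof of Theorem \ref{theo:4} produces free curves of degree $1$, so $X$ contains a quasi-line. Suppose that $m\geq1$. Since $A\cdot C_1>1$, the centre $Z_1$ is linear, of dimension $r-1$ with $1\leq r\leq n-1$. Put
\[
s=\frac{r}{n+r(n-r)},\qquad\alpha=(1-s)\ell+sC_1 .
\]
By (\ref{eq:one}) and Lemma \ref{lem:3}, every proper foliation has slope at most $1+s/r$. Moreover
\[
\mu_\alpha(T_X)=1+\frac{1-s(n-r)}{n}=1+\frac sr .
\]
As $A\cdot C_1<A\cdot\ell$ and $r(n-r)\geq n-1$, condition (\ref{eq:slope}) gives
\[
A\cdot C_1<A\cdot\alpha\leq1+\frac1{n+r(n-r)}\leq\frac{2n}{2n-1}.
\]
This is a contradiction, so $X\cong\P^n$.

For optimality, let $X$ be the blow-up of $\P^n$ at a point. Then $T_X$ contains $T_{X/\P^{n-1}}=\O(H+E)$, and $T_X^{\otimes n}$ contains $\O((n+1)H-(n-1)E)$. For $k\geq1$, multiply $k(n-1)-1$ copies of the first bundle by $k$ copies of the second. We obtain
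\[
M=(2nk-1)H-E\subset T_X^{\otimes p},\qquad p=(2n-1)k-1 .
\]
The bundle $M$ is ample, and has degree at least $2nk-2$ on every curve not contained in $E$. The ratio $(2nk-2)/p$ is at least $1$ and tends to $2n/(2n-1)$ as $k$ grows.
\end{proof}

\end{document}
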